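# OPTIMAL BOUNDS ON DEFECT FORMATION IN GAUGE FIELD THEORIES

Claude

*Autonomous unpublished manuscript*

**Abstract.** A transition into a Higgs phase is thought to leave vortices for two reasons: distant regions order independently, and thermal magnetic flux has no time to escape. Both effects have been known through order-of-magnitude estimates. We derive them as inequalities, valid for any non-linear evolution of finite range $R$ that starts from a Gaussian thermal gauge field. Neither the geodesic rule nor a freeze-out approximation is used. The least possible vortex density in $D$ dimensions is shown to be of order $R^{-2}+eT^{1/2}R^{-D/2}$, and the coefficient of the second term is found exactly. The flux trapping bound is extended to dissipative dynamics and to the quantum theory, and an exact sum rule for the vortex correlations is obtained. For SU(2) monopoles the least density is of order $R^{-3}$, with no flux trapping term.

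## 1. Introduction

Topological defects outlive the transition that creates them. They record a stage of non-equilibrium evolution that is otherwise hard to observe, whether in a superconductor or in the early universe. To read this record, one has to know which of its features follow from general principles and which depend on the approximations made.

In the Kibble-Zurek picture [1,2], domains of size $\hat\xi$ order independently and leave $n\approx\hat\xi^{-2}$ vortices per unit area. Hindmarsh and Rajantie [3] found a second mechanism in Abelian gauge theories, which is the main subject of Rajantie's review [4]. Thermal magnetic fluctuations with wavelengths above a freeze-out length $\hat\xi$ are trapped, and give

$$n\approx\frac{e}{2\pi}\,T^{1/2}\hat\xi^{-D/2}.\tag{1}$$

This picture has since been studied in instantaneous quenches [5], films [6,7], string networks [8] and holographic models [9], and has been extended to monopoles [10]. The work closest to ours is Ref. [11]. It argued from causality and flux conservation that thermal correlations survive outside the horizon, and that they prevent a string network from scaling. To our knowledge, none of these works proves a bound on the density in the non-linear theory or finds its best coefficient.

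A proof is needed, because each step of the usual reasoning has been disputed. The geodesic rule is ambiguous in a gauge theory [12] and can fail dynamically [13]. Fields below the lower critical field may be expelled without making vortices [5]. A similar causal argument for monopoles [14] met with counterexamples [15].

In this paper we show that every quench of range $R$, as defined in Section 2, satisfies

$$n\ \ge\ \max\left\{\frac{1}{12\sqrt3\,R^2},\ \frac{e}{2\pi}\,\frac{c_D\,T^{1/2}}{R^{D/2}}\right\},\qquad c_2=\frac{\sqrt2}{\pi},\quad c_3=\frac1\pi .\tag{2}$$

The couplings, the cooling protocol and the order of the transition are arbitrary. We also show that Eq. (2) can be attained up to a constant factor for all $e$ and $T$, and that $c_D$ cannot be increased.

We set $c=\hbar=k_B=\mu_0=1$, and $C$ denotes constants of no importance. Section 3 derives the bounds and the sum rule, Section 4 shows that the bounds are optimal, and Section 5 treats the quantum theory. Possible tests are discussed in Section 6.

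## 2. Quenches in gauge field theories

### 2.1. Initial state

Consider a Higgs field $\phi=|\phi|e^{i\theta}$ with covariant derivative $\nabla-ie\vec A$, in the temporal gauge and in $D=2$ or $3$ dimensions. As in Ref. [4], the magnetic fluctuations of the Coulomb phase are taken to be Gaussian. Let $\vec W$ be the Gaussian field of zero mean with

$$\langle W_i(\vec k)W_j(\vec k')\rangle=(2\pi)^D\delta(\vec k+\vec k')\left(\delta_{ij}-\frac{k_ik_j}{k^2}\right)G(k),\qquad G(k)=T.\tag{3}$$

For $D=2$ it has only a $z$ component. The initial magnetic field $\vec B_{\rm in}=\nabla\times\vec A_{\rm in}$ is $\vec W$ averaged with a smooth radial weight of radius $a$, which is the ultraviolet cutoff.

The remaining random input has two parts, independent of each other and of $\vec W$. A Gaussian white noise $\zeta$, with the same charge as $\phi$ and any number of components, generates the initial Higgs field and any charged noise that acts later. A homogeneous neutral random field $\omega$ contains everything else, such as the electric field and the heat bath. A period of thermalization with the interactions switched on can be counted as the first part of the quench.

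### 2.2. Time evolution

By a *quench* we mean any rule that produces a smooth final field $\phi$ from $(\vec A_{\rm in},\zeta,\omega)$ and commutes with translations and time-independent gauge transformations. It has *range* $R$ if $\phi(\vec x)$ depends only on data within a fixed distance, smaller than $R-a$, of $\vec x$.

The relativistic Abelian Higgs equations define such a rule with $R=t+O(a)$, where $t$ is the elapsed time. This remains true with time-dependent couplings and local damping. A local filter that removes tightly bound thermal vortex pairs can be included in the rule, so our bounds are not merely counting such pairs.

We assume that the zeros of $\phi$ in a plane are isolated. The density $n$ is their mean number per unit area, each counted with the modulus of its winding.

The central quantity will be

$$\vec u=\nabla\theta-e\vec A_{\rm in}=(\nabla\theta-e\vec A)+e(\vec A-\vec A_{\rm in}).\tag{4}$$

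It is gauge invariant. Its two parts are the superflow and the time-integrated electric field, and we assume $\langle|\vec u|\rangle<\infty$.

A bar will denote the average over $\zeta$ and $\omega$ at fixed $\vec W$. Two potentials with the same curl in a ball are gauge equivalent there, and a gauge transformation does not change the distribution of $\zeta$. Hence, in a quench of range $R$, $\bar u(\vec x)$ depends only on $\vec W$ in the ball of radius $R$ around $\vec x$, and it does so in the same way at every $\vec x$.

## 3. Density and distribution of defects

### 3.1. Kibble mechanism

Let the order parameter have $d\le D$ real components, so that $d=1,2,3$ correspond to walls, vortices and monopoles. In a $d$-dimensional section of space the defects are isolated points.

Besides homogeneity and the finite range, we use one property: reversing the sign of $\zeta$, with the other data fixed, reverses the sign of $\phi$. For U(1) this is a constant gauge transformation. It also holds in global O($d$) theories, and in the Georgi-Glashow model by its symmetry $\Phi\to-\Phi$. The initial gauge field may have any homogeneous distribution independent of $\zeta$.

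Choose unit vectors $\vec v_0,\dots,\vec v_d$ in the section with $\vec v_j\cdot\vec v_k=-1/d$ for $j\ne k$. Let $\Delta$ be the simplex with vertices $dR\,\vec v_k$. Its $k$th face lies in the plane $\vec x\cdot\vec v_k=-R$.

Divide space into regions $\Omega_k$, according to which of the products $\vec y\cdot\vec v_k$ is largest. The products sum to zero, so $\vec y\cdot\vec v_k\ge0$ in $\Omega_k$. The $k$th face is therefore at least a distance $R$ from $\Omega_k$.

For signs $s=(s_0,\dots,s_d)$, let $\phi^s$ be the final field when $\zeta$ is multiplied by $s_k$ in $\Omega_k$. All the $\phi^s$ have the same distribution, $\phi^{-s}=-\phi^s$, and on the $k$th face $\phi^s$ does not depend on $s_k$. On the topological sphere $\sum_k|p_k|=1$ define

$$\Psi(p)=\phi^{\,{\rm sgn}\,p}\Big(dR\sum_k|p_k|\,\vec v_k\Big).\tag{5}$$

When $p_k=0$, the argument lies on the $k$th face and the ambiguous sign has no effect. Thus $\Psi$ is continuous, and $\Psi(-p)=-\Psi(p)$. By homogeneity, with probability one no $\phi^s$ vanishes on the boundary of $\Delta$.

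Borsuk's theorem [16] states that a continuous odd map of a sphere to itself has odd degree. It applies to $\Psi/|\Psi|$ on the equator $p_0=0$. The hemisphere $p_0\ge0$ consists of $2^d$ copies of $\Delta$, and this degree is the sum, with signs, of their topological charges. At least one of these charges is therefore odd. Since all the copies have the same distribution,

$$P(\text{the charge in }\Delta\text{ is odd})\ \ge\ 2^{-d}.\tag{6}$$

The values $1/4$ and $1/8$ are those usually computed from the geodesic rule [17], and the sign reversals are a topological version of Wendel's counting argument [18]. Equation (6) shows that no violation of the geodesic rule can lower these probabilities.

The volume of $\Delta$ is $3\sqrt3R^2$ for $d=2$ and $8\sqrt3R^3$ for $d=3$. The densities of vortices and monopoles thus obey

$$n\ge\frac{1}{12\sqrt3\,R^2},\qquad n_M\ge\frac1{64\sqrt3\,R^3}.\tag{7}$$

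### 3.2. Flux trapping

Take a disc of radius $r$ around the origin in the plane $z=0$. Let $N_r$ be its final winding number and $\Phi_r$ the initial flux through it. Equation (4) gives the identity

$$2\pi N_r=e\Phi_r+\oint_{|\vec x|=r}\vec u\cdot d\vec l ,\tag{8}$$

whose analogue for bubble collisions appears in Ref. [19]. The last term contains all the non-linear dynamics, and it can be as large as the first. We shall remove it by a conditional average.

Let $Z$ be the mean of $W_z$ over the ball of radius $L\ge R+r$, whose volume is $V_L$. For $D=2$, Eq. (3) gives $\langle ZW_z(\vec y)\rangle=T/V_L$ inside the ball. For $D=3$, the covariance is $T/V_L$ times

$$\left(\delta_{iz}-\partial_i\partial_z\nabla^{-2}\right)\Theta(L-|\vec y|).$$

Inside the ball $\nabla^{-2}\Theta=y^2/6+\text{const}$, so this equals $\frac23\delta_{iz}$. In both cases

$$\langle Z\,\vec W(\vec y)\rangle=\Sigma\,\hat z\quad(|\vec y|<L),\qquad \Sigma=\langle Z^2\rangle=\frac{q_DT}{V_L},\tag{9}$$

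where $q_2=1$ and $q_3=2/3$.

For $|\vec x|\le r$, the ball of radius $R$ around $\vec x$ lies inside the large ball. Consider the joint distribution of $Z$ and of $\vec W$ in the small ball, in coordinates centred at $\vec x$. It is Gaussian, and by Eq. (9) none of its covariances depends on $\vec x$. The distribution itself is therefore independent of $\vec x$.

Consequently, for any bounded function $F$, the vector $\langle F(Z)\,\bar u(\vec x)\rangle$ is constant on the disc, and its line integral around the boundary vanishes.

Equation (9) also shows that $\Phi_r-\pi r^2Z$ is uncorrelated with $Z$, and hence independent of it. Multiplying Eq. (8) by $F(Z)$ and averaging, we obtain the conditional mean

$$\langle N_r\rangle_{Z}=\frac{e}{2\pi}\,\pi r^2Z .\tag{10}$$

This is exact. There is no threshold in it, however weak $Z$ is compared with the lower critical field.

Now choose $F={\rm sgn}\,Z$ and $L=R+r$. Since $\langle|Z|\rangle=(2\Sigma/\pi)^{1/2}$,

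$$n\ \ge\ \frac{\langle|N_r|\rangle}{\pi r^2}\ \ge\ \frac{e}{2\pi}\sqrt{\frac{2\Sigma}{\pi}}=\frac{e}{2\pi}\,\frac{c_DT^{1/2}}{(R+r)^{D/2}} .\tag{11}$$

The limit $r\to0$ completes the derivation of Eq. (2).

The conditioning step is that of the Rao-Blackwell theorem in statistics [20], with the local vortex density acting as an unbiased estimator of a uniform field. A related role of initial charge fluctuations is known in two-species annihilation of random walkers [21].

With $R=t+O(a)$, Eq. (11) implies that $nt^2$ grows at least as $t^{2-D/2}$. The absence of scaling anticipated in Ref. [11] therefore holds for every causal evolution of this initial state.

### 3.3. Dissipative dynamics

Diffusive equations have no strict range, and with damping the relevant length can be far below the horizon. Both situations can be treated.

For an arbitrary quench and any $R\ge a$, define

$$\delta(R)=\inf_{\vec U}\ \big\langle|\bar u(0)-\vec U|\big\rangle ,\tag{12}$$

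where $\vec U$ runs over the functions of $\vec W$ in the ball of radius $R$. This measures the response to distant flux after the noise has been averaged out.

The translates of $\vec U$ drop out of Eq. (8) exactly as before. The remainder $\bar u-\vec U$ contributes at most $2\pi r\,\delta(R)$ to the line integral. Thus, with no assumption of locality,

$$n\ \ge\ \frac{e}{2\pi}\,\frac{c_DT^{1/2}}{(R+r)^{D/2}}-\frac{\delta(R)}{\pi r}.\tag{13}$$

The part of $e\vec A_{\rm in}$ produced by flux at distances of order $R$ has size $eT^{1/2}R^{1-D/2}$, and expelling that flux would make $\delta(R)$ comparable to this. It is therefore natural to call $\hat\xi$ a freeze-out length if

$$\delta(\hat\xi)\le\tfrac1{32}\,eT^{1/2}\hat\xi^{\,1-D/2}.$$

Putting $R=r=\hat\xi$ in Eq. (13), and using $c_D2^{-D/2}-\frac1{16}>\frac1{20}$, we find

$$n\ \ge\ \frac1{20}\,\frac{e}{2\pi}\,T^{1/2}\hat\xi^{-D/2}.\tag{14}$$

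This is Eq. (1) as an inequality, with a non-perturbative definition of $\hat\xi$.

Next, consider a quench of range $R$ with a general spectrum $G(k)$ in Eq. (3). Let $\vec h$ be any divergence-free field that equals $\hat z$ in a ball of radius $L>R$, and set

$$I=\int\frac{d^Dk}{(2\pi)^D}\frac{|\vec h(\vec k)|^2}{G(k)},\qquad Z=\frac1I\int\frac{d^Dk}{(2\pi)^D}\frac{\vec h(\vec k)^*\cdot\vec W(\vec k)}{G(k)} .$$

If $I$ is finite, then $\langle Z\vec W\rangle=\vec h/I$ and $\langle Z^2\rangle=1/I$. Equation (9) holds with $\Sigma=1/I$, and so

$$n\ \ge\ \frac e{2\pi}\sqrt{\frac{2}{\pi I}} .\tag{15}$$

For an anomalous dimension, $G\propto k^\eta$ with $0\le\eta<2$, rescaling a fixed $\vec h$ gives a bound proportional to $R^{-(D+\eta)/2}$.

We shall need the following *truncation* of a divergence-free field $\vec c$. Cut off its potential $\int_0^1ds\,s\,\vec c(s\vec x)\times\vec x$ smoothly between radii $L$ and $2L$, and take the curl. The result is divergence free, equals $\vec c$ in the inner ball, and vanishes outside the outer one. It is bounded by $C$ times the maximum of $|\vec c|$ in the outer ball.

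As an application, suppose that the gauge field first relaxes linearly for a time $t$, with conductivity $\sigma$, in a bath of temperature $T_f<T$. The Higgs field then condenses in an arbitrary non-linear stage of range $R$. At the start of this stage

$$G=G_1+T_f,\qquad G_1=(T-T_f)\,e^{-2k^2t/\sigma}.$$

Let $\vec h_1(\vec y)$ be the covariance of $W_z(0)$ with $\vec W(\vec y)$ for the spectrum $G_1$, divided by the variance

$$S=q_D(T-T_f)\left(\frac{\sigma}{8\pi t}\right)^{D/2}.$$

Then $\vec h_1=\hat z+O(\sigma y^2/t)$. Let $\vec h_2$ be the truncation of $\hat z-\vec h_1$ with $L=2R$, and take $\vec h=\vec h_1+\vec h_2$. The inequality

$$\frac{|\vec h_1+\vec h_2|^2}{G_1+T_f}\le\frac{|\vec h_1|^2}{G_1}+\frac{|\vec h_2|^2}{T_f}$$

gives $I\le1/S+C\sigma^2R^{D+4}/(t^2T_f)$. Hence

$$n\ \ge\ \frac e{2\pi}\sqrt{\frac{2S}{\pi}}\left[1+C\,\frac{T}{T_f}\Big(\frac{\sigma R^2}{t}\Big)^{2+D/2}\right]^{-1/2}.\tag{16}$$

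When condensation is fast, the bracket tends to one and the bound scales as $t^{-D/4}$. For $D=3$ and $T_f\ll T$, it is $\sqrt{2/\pi}$ times the root-mean-square estimate of Ref. [7].

### 3.4. Spatial distribution of vortices

Reference [4] describes the distribution by $N_C(r)$, the mean winding number within a distance $r$ of a positive vortex. We shall calculate

$$K(r)=\frac{\langle N_\rho N_r\rangle}{\pi\rho^2}$$

for two concentric discs. For unit vortices with equivalent signs, this becomes $nN_C(r)$ as $\rho\to0$.

We return to $G=T$ and a finite range. We take $\omega$ to be white noise, and assume that the second moments used below are finite, uniformly in $\rho$ for $\bar N_\rho/\pi\rho^2$. Put $L=R+\rho$.

For $r>2R+\rho$, the quantities $N_\rho$ and $\vec u$ on the outer circle depend on $\zeta$ and $\omega$ in disjoint regions. Equation (8) then gives

$$2\pi\langle N_\rho N_r\rangle=e\langle\bar N_\rho\Phi_r\rangle+\oint\langle\bar N_\rho\,\bar u\rangle\cdot d\vec l ,\tag{17}$$

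and Eq. (10) gives $\langle N_\rho\rangle=0$.

For $D=2$, the field $W$ is independent in disjoint regions, so the last term vanishes. Moreover, $\Phi_r$ is $V_LZ$ plus a variable independent of the ball. By Eq. (10),

$$K(r)=\frac{e^2T}{4\pi^2}\qquad(D=2,\ r>2R+\rho).\tag{18}$$

Thus $nN_C$ is independent of the quench. If $\hat\xi^2$ is taken to be the area $N_C/n$ of a cluster, Eq. (1) becomes an equality with coefficient one. The correlations are positive overall, $N_C>1$, precisely when $n<e^2T/4\pi^2$.

For $D=3$, the dipolar correlations of $\vec W$ must be controlled. Let $Y$ be a linear function of $\vec W$ with $\langle Y\vec W\rangle=\vec c$, and let $\vec h$ be the truncation of $\vec c$. The variable $T^{-1}\int\vec h\cdot\vec W$ has the same covariance as $Y$ with the field in the ball of radius $L$. The projection of $Y$ on that field therefore has variance at most

$$CT^{-1}L^3\max_{|\vec y|\le2L}|\vec c|^2 .\tag{19}$$

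We use this twice.

First, $\langle\Phi_r\vec W\rangle$ is $T$ times the field of a unit current loop, which is $\hat z/2r+O(r^{-3})$ near its centre. Take $Y=\Phi_r-TZ/(2r\Sigma)$, with $Z$ defined on the ball of radius $2L$. Equation (19) gives $\langle\bar N_\rho Y\rangle=O(r^{-3})$, and Eq. (10) then gives

$$\langle\bar N_\rho\Phi_r\rangle=\frac e{2\pi}\,\pi\rho^2\,\frac{T}{2r}+O(r^{-3}).$$

Second, let $Y$ have unit variance and be supported within a distance $R$ of a point on the outer circle. Then $\int|\vec c|^2=T$. Outside that ball, $\vec c$ is the gradient of a harmonic function with no monopole term. Its multipole expansion gives $|\vec c|\le CT^{1/2}R^{3/2}r^{-3}$ near the origin.

By Eq. (19), linear correlation coefficients between the two balls are $O(r^{-3})$. For Gaussian fields, the largest correlation coefficient between square-integrable functions equals the largest one between linear functions [22]. The last term of Eq. (17) is thus $O(r^{-2})$, and

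$$K(r)=\frac{e^2T}{8\pi^2r}+O(r^{-2})\qquad(D=3).\tag{20}$$

The plateau of $N_C$ described in Ref. [4] is therefore special to two dimensions. Equation (20) confirms the long-range behaviour obtained in Refs. [6,11] by assuming that the spectrum freezes.

## 4. Least possible density

### 4.1. Abelian theories

We now construct quenches that come close to the bounds. They are not meant to solve the Abelian Higgs equations. Their purpose is to show what the assumptions of Section 2 allow.

Let $w\ge0$ be a smooth radial weight with unit integral, and replace the gauge field by

$$\vec A'(\vec x)=\vec A_{\rm in}(\vec x)+\int d^Dy\;w(\vec y)\int_0^1ds\;\vec B_{\rm in}(\vec x+s\vec y)\times\vec y .\tag{21}$$

The curl of $\vec B_{\rm in}(\vec x+s\vec y)\times\vec y$ is $d\vec B_{\rm in}(\vec x+s\vec y)/ds$. Hence $\vec B'=\nabla\times\vec A'$ is the average of $\vec B_{\rm in}$ with weight $w$. Set

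$$\phi(\vec x)=\int d^Dy\;f_{\vec x}(\vec y-\vec x)\,\exp\Big(ie\int_{\vec y}^{\vec x}\vec A'\cdot d\vec l\Big)\,\zeta(\vec y),\tag{22}$$

with straight paths and a smooth real window of compact support, $\int f_{\vec x}^2=1$. The window may depend on $\vec B'(\vec x)$, and we choose it so that the rule is isotropic.

At fixed $\vec W$, $\phi$ is a complex Gaussian field of unit variance. The Kac-Rice formula [23] gives the density of its zeros, or their length per unit volume for $D=3$, as $1/\pi$ times the mean of $|\nabla{\rm Re}\,\phi\times\nabla{\rm Im}\,\phi|$ conditioned on $\phi=0$. By isotropy, this density is $(D-1)n$.

At a zero the cross product is at most $\frac12|(\nabla-ie\vec A')\phi|^2$, and conditioning can only reduce this variance. Therefore

$$(D-1)\,n\le\frac1{2\pi}\left\langle\int d^Dy\left[|\nabla_{\vec x}f_{\vec x}(\vec y-\vec x)|^2+e^2|\vec{\cal A}|^2f_{\vec x}^2\right]\right\rangle,\tag{23}$$

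where

$$\vec{\cal A}=\int_0^1ds\,s\,\vec B'\big(\vec y+s(\vec x-\vec y)\big)\times(\vec x-\vec y).$$

Assume $R>4a$. Give $w$ the radius $R/2$ and use a fixed window of radius $\ell\le R/4$. Then $\langle B'^2\rangle\le CT/R^D$, and Eq. (23) is at most $C(\ell^{-2}+e^2TR^{-D}\ell^2)$. Choosing $\ell=\min\{R/4,\,(e^2T/R^D)^{-1/4}\}$ and comparing with Eq. (2), we find that the infimum of $n$ over quenches of range $R$ satisfies

$$C^{-1}\le\frac{n_{\min}}{R^{-2}+eT^{1/2}R^{-D/2}}\le C .\tag{24}$$

To find the coefficient, let ${\cal N}=eT^{1/2}R^{2-D/2}\to\infty$ and $a/R\to0$. Take $w$ close to the uniform weight on a ball of radius slightly below $R$, and measure lengths in units of $R/\sqrt{\cal N}$. The field $\vec b=e\vec B'$ is then of order one, and its derivatives are $O({\cal N}^{-1/2})$ in every moment.

Guided by random wave functions in the lowest Landau level [24], we choose

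$$f_{\vec x}(\vec y)\propto\kappa(\vec y/\Lambda)\,e^{-y^TMy/4},\qquad M=\left(b^2-bb^T+\epsilon^2\right)^{1/2}.$$

Here $\kappa$ is a smooth radial cutoff equal to one near the origin, $\vec b$ is evaluated at $\vec x$, and the term $bb^T$ is absent for $D=2$.

At fixed $\epsilon$ and $\Lambda$, the terms of Eq. (23) containing derivatives of $\vec b$ have coefficients bounded by polynomials in $|\vec b|$. They vanish as ${\cal N}\to\infty$. Since $M\ge\epsilon$, we may next send $\Lambda\to\infty$, after which $f^2$ is a Gaussian of covariance $M^{-1}$. What remains is

$$\int d^Dy\left[|\nabla f|^2+\tfrac14|\vec b\times\vec y|^2f^2\right]=\tfrac14{\rm tr}\,M+\tfrac14{\rm tr}\,(M-\epsilon^2M^{-1})\le|\vec b|+\tfrac32\epsilon .$$

Now let $\epsilon\to0$. Isotropy gives $\langle|\vec B'|\rangle=(D-1)\langle|B'_z|\rangle$, so asymptotically $n\le(e/2\pi)\langle|B'_z|\rangle$. As $w$ approaches the uniform weight, $B'_z$ approaches the variable $Z$ of Section 3.2. Together with Eq. (11), this gives

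$$\lim_{{\cal N}\to\infty}\frac{n_{\min}R^{D/2}}{eT^{1/2}}=\frac{c_D}{2\pi}.\tag{25}$$

### 4.2. Non-Abelian theories

Reference [4] left open what replaces the trapped flux for 't Hooft-Polyakov monopoles. Later, a density of order $gT^{1/2}\hat\xi^{-5/2}$, where $g$ is the gauge coupling, was obtained from causality and charge conservation [10]. We can show that these principles do not force such a term.

Take any smooth SU(2) gauge field. Use Eq. (22), with the SU(2) Wilson line, a fixed window $f$ of radius $R/3$ and an auxiliary doublet white noise, to construct a doublet $H$. It is a smooth non-degenerate Gaussian field with four real components, so with probability one it has no zeros in three dimensions [23].

Let $\Gamma(\vec x)$ be the SU(2) matrix whose first column is $H/|H|$. With an adjoint white noise $\zeta$, set

$$\Phi(\vec x)=\Gamma(\vec x)\left[\int d^3y\,f(\vec y-\vec x)\,\Gamma^\dagger(\vec y)\,\zeta(\vec y)\,\Gamma(\vec y)\right]\Gamma^\dagger(\vec x).\tag{26}$$

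This rule is gauge covariant, is odd in $\zeta$ and has range $R$. At fixed $\Gamma$, the combination $\Gamma^\dagger\zeta\Gamma$ is again white noise. The bracket is therefore a Gaussian field whose distribution does not depend on the gauge field, and whose only scale is $R$. Its zeros have density $C/R^3$.

With Eq. (7), the least monopole density is thus of order $R^{-3}$ for all $g$ and $T$. This does not exclude a larger density in the actual Georgi-Glashow dynamics, but such an excess would need a dynamical explanation.

The symmetry $\Phi\to-\Phi$ is essential in Eq. (7). The rule $\Phi=\Gamma\sigma^3\Gamma^\dagger$ violates it and makes no monopoles at all, in line with the counterexamples of Ref. [15].

## 5. Quantum field theories

In the quantum theory we bound the trapped flux itself. Let $X$ be the final $B_z$, averaged with a smooth weight of radius $r$, and put $L=R+r$.

The photons start in the Planck state, with the matter decoupled from them. We assume that the evolution is homogeneous and causal. This means that, once the matter is traced out, a final observable is represented by initial electromagnetic observables within a distance $R$. We also assume that the smeared fields have finite means, and that $\langle X^2\rangle$ is bounded by a fixed power of $L$, both in the Planck state and when a weak classical field is added. In this section we use units with $T=1$ and let $L\to\infty$.

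The Planck state is a Gaussian mixture of coherent states [25]. Their classical electric and magnetic fields are independent, and the magnetic one, $\vec\beta$, has the spectrum $G_P=k/(e^k-1)$. In each coherent state, Faraday's law gives

$$\langle\vec B(t)\rangle=\vec\beta-\nabla\times\int_0^tdt'\,\langle\vec E(t')\rangle .$$

The time integral depends only on the classical fields within a distance $R$. It therefore drops out in the same way as $\bar u$ did, and the derivation of Eq. (15) gives

$$\langle|X|\rangle\ge\sqrt{2/\pi I}.$$

Because $G_P$ decays exponentially, $I$ need not be finite. We therefore add an independent classical magnetic field $\vec\beta'$ with spectrum $L^{-p}(1+k^2)^{-3}$, where $p$ is large and fixed.

Choose $\vec h(\vec x)=\vec h_0(\vec x/L)$, with $\vec h_0$ smooth, compactly supported, divergence free and equal to $\hat z$ in the unit ball. By smoothing and truncating the field $\langle Z\vec W\rangle/\Sigma$ of Section 3.2, we can bring $\int|\vec h_0|^2$ arbitrarily close to $V_1/q_D$.

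For $k<L^{-1/2}$ the total spectrum is $1+o(1)$. Larger $k$ contribute less than any power of $1/L$ to $I$, because the Fourier transform of $\vec h_0$ decreases rapidly. Thus $I=(1+o(1))L^D\int|\vec h_0|^2$.

It remains to remove $\vec\beta'$. Within the ball of radius $L$, it is produced by the unitary operator $e^{i\Pi}$, where $\Pi=\int\vec\alpha\cdot\vec E$ and $\vec\alpha$ is the cut-off potential of $\vec\beta'$ from Section 3.3. The electric spectrum is at most $1+k/2$. Averaging over $\vec\beta'$ therefore gives

$$\langle\Pi^2\rangle\le C\int d^Dx\,\big\langle|\vec\alpha|^2+|\nabla\vec\alpha|^2\big\rangle\le CL^{D+2-p}.$$

A purification of the state moves by at most $\langle\Pi^2\rangle^{1/2}$ in norm. By the Cauchy-Schwarz inequality, $\langle|X|\rangle$ changes by at most this amount times the sum of the root-mean-square values of $X$ in the two states. For large enough $p$ the change is $o(L^{-D/2})$. Restoring $T$, we obtain

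$$\langle|X|\rangle\ \ge\ \big(c_D-o(1)\big)\,\frac{T^{1/2}}{(R+r)^{D/2}},\qquad(R+r)T\to\infty .\tag{27}$$

The coefficient is the classical one, and no Hartree or hard-thermal-loop approximation has been made.

For comparison, the London theory without vortices gives fluctuations of order $T^{1/2}r^{-D/2}/(m_\gamma r)$, where $m_\gamma$ is the photon mass. For $r\sim R\gg m_\gamma^{-1}$ these are much too small to account for Eq. (27).

## 6. Simulations and experiments

Equation (10) offers a test with no free parameters. One records the initial field averaged over a ball larger than the range, together with the final winding number near its centre. The regression of the second on the first must be linear with slope $er^2/2$, whatever the dynamics. Repeating this with smaller balls shows on what scale flux is expelled.

Periodic boundary conditions matter. In a two-dimensional box of area $V_{\rm box}$ with zero total flux, the covariance in Eq. (9) is still uniform, but it equals $T/V_L-T/V_{\rm box}$. The flux trapping bound is multiplied by $(1-V_L/V_{\rm box})^{1/2}$, and it is lost once the ball no longer fits in the box.

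The derivation of Eqs. (11) and (13) used only translations within one plane. Their $D=3$ forms therefore apply to a film in a three-dimensional magnetic field. In a laboratory the light horizon is very large, and Eq. (13) is the relevant one.

## 7. Conclusions

We have found the least density of vortices that a local evolution can leave behind when it starts from a Gaussian thermal gauge field. The Kibble and flux trapping mechanisms each impose a lower bound, and together they give the minimum up to a constant factor. When flux trapping dominates, the minimum is known with its coefficient. The flux bound survives quantization, and it has no counterpart for SU(2) monopoles.

Three limitations remain. The initial magnetic field is Gaussian, so interacting thermal states are covered only to the extent that they are prepared during the quench. The coefficients in Eq. (7) are not claimed to be optimal. Finally, we have not calculated $\delta(R)$ for a slow passage through the critical region, and so we neither confirm nor exclude the quench-rate exponents proposed in Ref. [4]. Any upper estimate of $\delta(R)$ in a given model now yields a lower bound on its vortex density through Eq. (13).
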